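\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0.4em}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\fit}{fit}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\ulim}{ulim}
\newcommand{\ord}{\overline{\operatorname{ord}}}
\newcommand{\ainv}{\mathrm{a}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}

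\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conjecture}[thm]{Conjecture}

\title[The $F$-pure threshold versus the $F$-injective threshold]{The $F$-pure threshold versus the $F$-injective threshold for local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Singh, Takagi and Varbaro conjectured that a normal $F$-pure local ring is quasi-Gorenstein precisely when the $F$-pure and $F$-injective thresholds of its maximal ideal agree. We prove this for every ideal primary to the maximal ideal, and with normality weakened to the conditions $(S_2)$ and $(G_1)$. For such rings that are Cohen--Macaulay but not Gorenstein, we bound the difference of the thresholds below by a positive constant depending only on the characteristic, the dimension and the multiplicity. For standard graded rings we obtain a sharp inequality involving the Cohen--Macaulay type, which strengthens Pande's solution of the Hirose--Watanabe--Yoshida conjecture.
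\end{abstract}

\maketitle

\section{Introduction}

In prime characteristic, one can measure the singularities of a ring by asking how deep inside an ideal $\fa$ a splitting of Frobenius can reach. The resulting number is the \emph{$F$-pure threshold} $\fpt(\fa)$ of Takagi and Watanabe \cite{TW04} (Definition~\ref{dfn:numu}). For a strongly $F$-regular standard graded ring $(S,\fm)$, Hirose, Watanabe and Yoshida \cite{HWY14} predicted that this number detects the Gorenstein property, through the equality $\fpt(\fm)=-\ainv(S)$. Here $\ainv(S)$ is the largest degree in which the top local cohomology of $S$ is nonzero. The proof of their conjecture was completed by Pande \cite{Pan25}.

A local ring has no $\ainv$-invariant, but the Frobenius action $F$ on local cohomology provides a substitute.

\begin{dfn}[\cite{ST08}, {\cite[Definition 3.1]{STV17}}]\label{dfn:fit}
Let $(R,\fm)$ be an $F$-finite $F$-pure local ring of dimension $d\geq 1$, and let $\fa$ be an $\fm$-primary ideal. The \emph{$F$-injective threshold} $\fit(\fa)$ is the supremum of the real numbers $t\geq 0$ for which $\xi=0$ is the only element of $H^d_\fm(R)$ satisfying
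\[
\fa^{\lceil t(p^e-1)\rceil}F^e(\xi)=0\quad\text{for all } e\gg 0.
\]
\end{dfn}

This number is written $c(\fa)$ in \cite{STV17}, where the following local form of the Hirose--Watanabe--Yoshida conjecture was proposed. A local ring is \emph{quasi-Gorenstein} if it is isomorphic to its canonical module.

\begin{conjecture}[{\cite[Conjecture 3.7]{STV17}}]\label{conj}
An $F$-finite $F$-pure normal local ring $(R,\fm)$ is quasi-Gorenstein if and only if $\fpt(\fm)=\fit(\fm)$.
\end{conjecture}

We prove this conjecture in a stronger, quantitative form. Below, $(G_1)$ means Gorenstein in codimension one. Normal rings satisfy both $(G_1)$ and Serre's condition $(S_2)$.

\begin{mainthm}[Theorems \ref{thm:local}, \ref{thm:uniform} and \ref{thm:graded}]
Let $(R,\fm)$ be an $F$-finite $F$-pure local ring of characteristic $p$ and dimension $d\geq 1$ that satisfies $(S_2)$ and $(G_1)$. Let $\fa$ be any $\fm$-primary ideal, with Hilbert--Samuel multiplicity $\mult(\fa)$.
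\begin{enumerate}
\item The ring $R$ is quasi-Gorenstein if and only if $\fpt(\fa)=\fit(\fa)$.
\item If $R$ is Cohen--Macaulay and not Gorenstein, then $\fit(\fa)-\fpt(\fa)\geq\varepsilon$ for a constant $\varepsilon>0$ that depends only on $p$, $d$ and $\mult(\fa)$.
\item Suppose that $R=S_\fm$ for a standard graded ring $(S,\fm)$, in which case $\fit(\fm)=-\ainv(S)$. If $R$ is not quasi-Gorenstein, then $-\ainv(S)-\fpt(\fm)\geq 1/\mult(\fm)$. If $S$ is a Cohen--Macaulay domain, then
\[
-\ainv(S)-\fpt(\fm)\ \geq\ \frac{\type(S)-1}{\mult(\fm)},
\]
and equality occurs for every Cohen--Macaulay type in every dimension $d\geq 2$.
\end{enumerate}
\end{mainthm}

Every quasi-Gorenstein ring satisfies $(S_2)$ and $(G_1)$. So part (1) characterizes the quasi-Gorenstein rings among all $F$-finite $F$-pure local rings, and neither condition can be left out (Example~\ref{eg:hypotheses}). We also obtain a criterion in terms of the $\ainv$-invariant for arbitrary positive gradings (Theorem~\ref{thm:graded}).

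\medskip

The closest earlier results are the following.
\begin{itemize}
\item The graded conjecture was verified for toric rings in \cite{HWY14} and for Hibi rings in \cite{CM15}.
\item De Stefani and N\'u\~nez-Betancourt \cite{DN18} proved that $\fpt(\fm)\leq-\ainv(S)$ for $F$-pure standard graded rings, with equality for Gorenstein ones.
\item Singh, Takagi and Varbaro \cite{STV17} proved the ``only if'' part of Conjecture~\ref{conj}, and proved the converse when the anti-canonical cover of $R$ is Noetherian. Their Theorem 3.10 gives a gap of $1/r$ between $\fit(\fm)$ and the $F$-pure threshold of $\fm$ on a pair $(R,\Delta)$, where $R$ is not quasi-Gorenstein and $r$ is the Cartier index of $K_R+\Delta$. Our bounds involve no such index.
\item Pande \cite[Theorem 3.1]{Pan25} removed the Noetherian hypothesis for normal $F$-pure section rings with a system of parameters of degree one. That proof uses intersection numbers on $\Proj(S)$, and the paper leaves local rings and general gradings open.
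\end{itemize}

Our starting point is that of \cite{Pan25}: duality for Frobenius, as in \cite{Sch09}, lets one compare a splitting with a section $w$ of the canonical module. We record the comparison as an element $f\in R$ that vanishes to order $p^e-1$ along the divisor of $w$. Rees's degree formula and Izumi's theorem then force $f$ into a power of $\fa$ that grows linearly with $p^e$, on each component containing part of that divisor. This use of Izumi's theorem is borrowed from the study of symbolic powers; see \cite{HKV09,Pol24}. A separate argument shows that the remaining components can be ignored. For part (2) we take an ultraproduct limit of a sequence of counterexamples, a method used for thresholds in \cite{dFM09,BMS09,Sat18}. A limit of normal rings need not be normal or even a domain, but we show that our limit satisfies $(G_1)$. Thus the non-normal case of (1) is used even to prove (2) for strongly $F$-regular rings.

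The constant in (2) is not effective, and we do not know whether it can be chosen independently of $p$. The value $1/\mult(\fm)$ suggested by (3) is too large for general local rings (Example~\ref{eg:local}).

\section{Preliminaries}

\begin{notation}
Throughout, $(R,\fm)$ is an $F$-finite Noetherian local ring of characteristic $p>0$ and dimension $d\geq 1$, and $\fa$ is an $\fm$-primary ideal. We write $q=p^e$ with $e\geq 1$. An additive map $\varphi$ of $R$-modules is \emph{$p^{-e}$-linear} if $\varphi(r^qx)=r\varphi(x)$ for all $r$ and $x$. The ring $R$ is \emph{$F$-pure} if some $p^{-1}$-linear map $R\to R$ sends $1$ to $1$. Such a ring is reduced.
\end{notation}

\subsection{The trace map}
Since $R$ is $F$-finite, it is excellent and has a canonical module $\omega$ \cite{Kun76,Gab04}. Duality for the finite map $R\to F_*R$ gives the $p^{-1}$-linear \emph{trace} $T\colon\omega\to\omega$. We use two standard properties of its iterates $T^e$.
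\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Every $p^{-e}$-linear map $R\to\omega$ has the form $r\mapsto T^e(ry)$ for a unique $y\in\omega$. The same holds after localizing.
\item\label{T2} The map $T^e$ is Matlis dual to $F^e$ on $H^d_\fm(R)$. Hence, for an ideal $J$, we have $T^e(J\omega)=\omega$ if and only if no nonzero $\xi\in H^d_\fm(R)$ satisfies $JF^e(\xi)=0$.
\end{enumerate}
In particular $T^e$ is surjective when $R$ is $F$-pure.

\subsection{Regular elements of the canonical module}
Suppose that $R$ is reduced and satisfies $(S_2)$, and let $K$ be its total ring of fractions. Being catenary and $(S_2)$, the ring $R$ is equidimensional. So $\omega_P$ is a canonical module of $R_P$ for each prime $P$, and $\omega$ embeds in $\omega\otimes K\cong K$. The condition $(G_1)$ says that $\omega_P$ is free whenever $P$ has height one. We call $w\in\omega$ \emph{regular} if it generates $\omega\otimes K$, that is, if it is nonzero in $\omega_Q$ for each minimal prime $Q$.

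\begin{lem}\label{lem:regular}
Let $R$ be reduced and $(S_2)$, and let $w\in\omega$.
\begin{enumerate}
\item If $w$ is regular and $y\in\omega$ lies in $R_Pw\subseteq\omega_P$ for every height one prime $P$, then $y\in Rw$.
\item For every $\fm$-primary ideal $J$, the coset $w+J\omega$ contains a regular element. In particular, $\omega$ has a minimal generating set of regular elements.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the module $\omega/Rw$ embeds in $K/R$, whose associated primes have height one by $(S_2)$. For (2), consider the minimal primes $Q$ such that $w$ vanishes in $\omega_Q$. For each, choose $w_Q\in\omega$ that is nonzero in $\omega_Q$, and $b_Q\in J\setminus Q$ lying in all other minimal primes. Then $w+\sum b_Qw_Q$ is regular.
\end{proof}

\subsection{The two thresholds}

\begin{dfn}\label{dfn:numu}
Let $R$ be $F$-pure. Put
\begin{align*}
\nu_e(\fa)&=\max\{n\geq 0\mid \varphi(c)=1\text{ for some }c\in\fa^n\text{ and some $p^{-e}$-linear }\varphi\colon R\to R\},\\
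\mu_e(\fa)&=\max\{n\geq 0\mid T^e(\fa^n\omega)=\omega\}.
\end{align*}
Both are finite, since $\fa^n\subseteq\fm^{[q]}$ for large $n$. The \emph{$F$-pure threshold} of $\fa$ is $\fpt(\fa)=\lim_{e}\nu_e(\fa)/p^e$.
\end{dfn}

We will need the following estimates, whose error terms do not depend on the ring.

\begin{lem}\label{lem:estimates}
Let $R$ be $F$-pure and let $\fa$ be generated by $g$ elements. For all $e\geq 1$,
\[
\fpt(\fa)\leq\frac{\nu_e(\fa)+g+1}{q},\qquad
\frac{\mu_e(\fa)}{q-1}\leq\fit(\fa)\leq\frac{\mu_e(\fa)+g+1}{q-1}.
\]
Consequently $\fit(\fa)=\lim_e\mu_e(\fa)/p^e$, and
\begin{equation}\label{eq:difference}
\mu_e(\fa)-\nu_e(\fa)\leq q\bigl(\fit(\fa)-\fpt(\fa)\bigr)+g+1.
\end{equation}
\end{lem}

\begin{proof}
Write $\nu=\nu_e(\fa)$ and $\mu=\mu_e(\fa)$. For $e'\geq e$ put $q'=p^{e'-e}$. The pigeonhole principle gives $\fa^{q'(n+g)}\subseteq(\fa^n)^{[q']}$ for all $n$.

Suppose that a $p^{-e'}$-linear map $\varphi$ sends an element of $\fa^{q'(\nu+1+g)}$ to $1$. Then $\varphi(bx^{q'})$ is a unit for some $b\in R$ and $x\in\fa^{\nu+1}$. The $p^{-e}$-linear map $r\mapsto\varphi(br^{q'})$ sends $x$ to a unit, contrary to the definition of $\nu$. Hence $\nu_{e'}(\fa)<q'(\nu+1+g)$, which gives the first inequality.

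By \cite[Remark 2.7]{STV17}, a number $t$ satisfies the condition in Definition~\ref{dfn:fit} if and only if
\begin{equation}\label{eq:sum}
\sum_{e'\geq e_0}T^{e'}\bigl(\fa^{\lceil t(p^{e'}-1)\rceil}\omega\bigr)=\omega\quad\text{for every }e_0.
\end{equation}
Iterating $T^e(\fa^\mu\omega)=\omega$ gives $T^{je}(\fa^{\mu(1+q+\dots+q^{j-1})}\omega)=\omega$ for all $j\geq1$. So \eqref{eq:sum} holds for $t=\mu/(q-1)$. If instead $t(q-1)\geq\mu+1+g$, then $t(p^{e'}-1)\geq q'(\mu+1+g)$ for all $e'\geq e$, and therefore
\[
T^{e'}\bigl(\fa^{\lceil t(p^{e'}-1)\rceil}\omega\bigr)\subseteq T^{e'}\bigl((\fa^{\mu+1})^{[q']}\omega\bigr)\subseteq T^e(\fa^{\mu+1}\omega)\neq\omega .
\]
Thus \eqref{eq:sum} fails for $e_0=e$. This proves the bounds on $\fit(\fa)$, and the last two assertions follow.
\end{proof}

The numbers $\nu_e$ and $\mu_e$ are unchanged by completion. Replacing $\fa$ by a reduction changes them by a bounded amount, so it changes neither threshold.

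\section{Proof of Main Theorem: the criterion}

Part (1) of the Main Theorem follows from a more precise statement. The degree $\deg_\fa$ and the positive real number $\iota(\fa)$ appearing in it are defined just afterwards.

\begin{thm}\label{thm:local}
Let $R$ be $F$-pure and satisfy $(S_2)$ and $(G_1)$.
\begin{enumerate}
\item If $R$ is quasi-Gorenstein, then $\fit(\fa)=\fpt(\fa)$. Otherwise
\[
\fit(\fa)-\fpt(\fa)\geq\frac{1}{\iota(\fa)}>0 .
\]
\item Suppose that $\widehat R$ is a domain, as it is when $R$ is normal. For any nonzero generators $w_1,\dots,w_s$ of $\omega$,
\[
\fit(\fa)-\fpt(\fa)\geq\frac{\min_i\deg_\fa(\omega/Rw_i)}{\iota(\fa)} .
\]
If $R$ is also Cohen--Macaulay, the numerator is at least $\type(R)-1$.
\end{enumerate}
\end{thm}

\begin{dfn}
Let $R$ be equidimensional. For a finitely generated module $M$ of dimension less than $d$, put
\[
\deg_\fa(M)=\sum_{\operatorname{ht}P=1}\ell(M_P)\,\mult\bigl(\fa(R/P)\bigr).
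\]
This is the multiplicity of $M$ with respect to $\fa$, taken in dimension $d-1$.
\end{dfn}

\begin{dfn}
For $f\in R$ let $\ord_\fa(f)=\lim_{j}\frac1j\sup\{n\mid f^j\in\fa^n\}$. If $R$ is a complete domain, put
\[
\iota(\fa)=\sup_{0\neq f\in\fm}\frac{\deg_\fa(R/fR)}{\ord_\fa(f)} .
\]
In general, let $\iota(\fa)$ be the maximum of $\iota(\fa(\widehat R/Q))$ over the minimal primes $Q$ of $\widehat R$. For the rings in Theorem~\ref{thm:local} it is finite, by Lemma~\ref{lem:izumi} below.
\end{dfn}

\subsection{The function attached to a splitting}
The next lemma turns a splitting of $R$ into a statement about the trace.

\begin{lem}\label{lem:key}
Let $R$ be reduced and satisfy $(S_2)$ and $(G_1)$. Let $\varphi\colon R\to R$ be $p^{-e}$-linear and let $w\in\omega$ be regular. Then there is $f\in R$ such that
\begin{equation}\label{eq:key}
T^e(frw)=\varphi(r)\,w\quad\text{for all }r\in R .
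\end{equation}
Moreover, if $P$ has height one and $w=zu$ with $z\in R_P$ and $u$ a generator of $\omega_P$, then $f\in z^{q-1}R_P$.
\end{lem}

\begin{proof}
By \ref{T1} there is $y\in\omega$ with $T^e(ry)=\varphi(r)w$ for all $r$. Let $P$ have height one, and write $w=zu$ as in the statement, which is possible by $(G_1)$. Applying \ref{T1} over $R_P$, we find $b\in R_P$ with $\varphi(r)u=T^e(rbu)$ for all $r\in R_P$. Multiplying by $z$ gives $\varphi(r)w=T^e(rz^qbu)$. By uniqueness,
\[
y=z^qbu=z^{q-1}bw\quad\text{in }\omega_P .
\]
Lemma~\ref{lem:regular}(1) now shows that $y=fw$ with $f\in R$. As $w$ is regular, $f=z^{q-1}b$ in $R_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Choose regular generators $w_1,\dots,w_s$ of $\omega$; in part (2) take the given ones. Since $R$ is excellent, the hypotheses pass to $\widehat R$, and completion changes none of the quantities in the theorem. So we assume that $R$ is complete.

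For each $e$, write $\nu_e=\nu_e(\fa)$ and $\mu_e=\mu_e(\fa)$, and choose $c\in\fa^{\nu_e}$ and a $p^{-e}$-linear map $\varphi$ with $\varphi(c)=1$. For $w=w_i$, Lemma~\ref{lem:key} gives $f\in R$ with
\begin{equation}\label{eq:w}
w=T^e(cfw).
\end{equation}
Hence $\mu_e\geq\nu_e$. If $\omega\cong R$, then $T^e$ is itself a $p^{-e}$-linear map $R\to R$, so also $\mu_e\leq\nu_e$. This recovers the known equality of thresholds in the quasi-Gorenstein case \cite[Lemma 3.3]{STV17}. Part (2) is trivial in that case, because some $w_i$ generates $\omega$.

From now on, suppose that $R$ is not quasi-Gorenstein. Fix $w=w_i$. Let $\cP$ be the set of height one primes $P$ with $\omega_P\neq R_Pw$. Since $\omega\neq Rw$, this set is nonempty by Lemma~\ref{lem:regular}(1). Let $\cQ$ be the set of minimal primes contained in some member of $\cP$, and put
\[
\fb=\bigcap_{Q\in\cQ}Q,\qquad \delta(w)=\min_{Q\in\cQ}\deg_\fa\bigl(\omega/(Rw+Q\omega)\bigr).
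\]
These do not depend on $e$. If $Q\subseteq P\in\cP$, then $\omega/(Rw+Q\omega)$ is nonzero at $P$ by Nakayama's lemma. So $\delta(w)\geq 1$. Put
\[
\delta=\min_i\delta(w_i),\qquad n_e=\left\lfloor\frac{\delta(q-1)}{\iota(\fa)}\right\rfloor .
\]

\emph{Step 1: there is a constant $C$ such that $f\in\fa^{n_e-C}+\fb$ for all large $e$.}
The element $f$ lies in no minimal prime, since localizing \eqref{eq:w} at such a prime would make $w$ vanish there. Let $Q\in\cQ$ and $D=R/Q$. Let $P\supseteq Q$ have height one, and write $w=zu$ as in Lemma~\ref{lem:key}. Then $z$ is nonzero in the one-dimensional domain $D_P$, and $f\in z^{q-1}D_P$. Hence
\[
\ell(D_P/fD_P)\geq(q-1)\,\ell(D_P/zD_P)=(q-1)\,\ell\bigl((\omega/(Rw+Q\omega))_P\bigr).
\]
Taking the weighted sum over $P$ gives $\deg_\fa(D/fD)\geq(q-1)\delta\geq n_e\,\iota(\fa)$. The minimal primes of $R/\fb$ are the members of $\cQ$, so $\iota(\fa(R/\fb))\leq\iota(\fa)$. The claim follows from Lemma~\ref{lem:izumi}(2), applied to $R/\fb$.

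\emph{Step 2: $T^e(\fb\omega)\subseteq\fm\omega$.}
Let $y\in T^e(\fb\omega)$. If $P\in\cP$, then $\fb$ lies in every minimal prime of the reduced ring $R_P$. So $\fb R_P=0$, and $y=0$ in $\omega_P$. If $P$ has height one and $P\notin\cP$, then $y\in\omega_P=R_Pw$. By Lemma~\ref{lem:regular}(1), $y=hw$ for some $h\in R$. For $P\in\cP$ the image of $h$ in $R_P$ is zero. Since $\cP$ is nonempty, $h$ is not a unit, and so $y\in\fm\omega$.

\emph{Step 3: conclusion.}
Choose $C$ that works for all of $w_1,\dots,w_s$. By \eqref{eq:w} and the first two steps, for large $e$ we have
\[
w_i\in T^e\bigl(\fa^{\nu_e+n_e-C}\omega\bigr)+\fm\omega\quad\text{for all }i.
\]
Nakayama's lemma gives $\mu_e\geq\nu_e+n_e-C$. Dividing by $q$ and using Lemma~\ref{lem:estimates}, we obtain
\[
\fit(\fa)-\fpt(\fa)\geq\delta/\iota(\fa).
\]
Since $\delta\geq1$, this proves (1). If $R$ is a domain, then $\delta(w_i)=\deg_\fa(\omega/Rw_i)$, which gives the inequality in (2).

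Finally, suppose that $R$ is Cohen--Macaulay. The exact sequence $0\to R\to\omega\to\omega/Rw_i\to0$ shows that $M=\omega/Rw_i$ is Cohen--Macaulay of dimension $d-1$. The multiplicity of a Cohen--Macaulay module is at least its minimal number of generators. Thus $\deg_\fa(M)\geq\deg_\fm(M)\geq\type(R)-1$.
\end{proof}

It remains to establish the facts about $\iota(\fa)$ that we used. The third part below is needed in Section~\ref{sec:graded}.

\begin{lem}\label{lem:izumi}
Let $R$ be complete, reduced and equidimensional.
\begin{enumerate}
\item We have $0<\iota(\fa)<\infty$.
\item There is an integer $C\geq1$ with the following property. If $f$ is a nonzerodivisor, $n\geq C$, and $\deg_\fa(R/(Q+fR))\geq n\,\iota(\fa)$ for every minimal prime $Q$, then $f\in\fa^{n-C}$.
\item If $R$ is a domain and $\ord_\fa$ is a valuation, then $\iota(\fa)=\mult(\fa)$.
\end{enumerate}
\end{lem}

\subsection*{Rees valuations}
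The lemma is a combination of classical results, which we now state.

\begin{thm}\label{thm:rees}
Let $R$ be a complete domain, and let $v_1,\dots,v_l$ be the Rees valuations of $\fa$.
\begin{enumerate}
\item \textup{(\cite[Chapter 10]{HS06})} We have $\ord_\fa=\min_i v_i/v_i(\fa)$. This is the unique irredundant way of writing $\ord_\fa$ as a minimum of finitely many valuations.
\item \textup{(Degree formula; \cite{Ree61,RS78})} There are positive integers $d_i$ such that, for all nonzero $f\in\fm$,
\[
\deg_\fa(R/fR)=\sum_i d_iv_i(f),\qquad\text{and}\qquad\mult(\fa)=\sum_i d_iv_i(\fa).
\]
\item \textup{(Izumi's theorem; \cite{Ree89,HS01})} There is a constant $C_0$ such that $v_i(f)\leq C_0v_j(f)$ for all $i,j$ and all nonzero $f\in R$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:izumi}]
For (1) we may assume that $R$ is a domain. Given a nonzero $f\in\fm$, choose $j$ with $\ord_\fa(f)=v_j(f)/v_j(\fa)$. Then
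\[
0<\deg_\fa(R/fR)\leq C_0\Bigl(\sum_i d_i\Bigr)v_j(f)\leq C_0\Bigl(\sum_i d_i\Bigr)\Bigl(\max_i v_i(\fa)\Bigr)\ord_\fa(f).
\]

In (2), the hypothesis implies that the image of $f$ in each $R/Q$ has $\ord_\fa$ at least $n$. So that image is integral over $\fa^n$, and it follows that $f\in\overline{\fa^n}$ \cite[Corollary 6.9.1 and Proposition 1.1.5]{HS06}. As $R$ is complete and reduced, a theorem of Rees gives a constant $C$ with $\overline{\fa^n}\subseteq\fa^{n-C}$ for all $n\geq C$ \cite[Theorem 9.1.2]{HS06}.

In (3), there is just one Rees valuation by Theorem~\ref{thm:rees}(1). The degree formula then reads $\deg_\fa(R/fR)=\mult(\fa)\,\ord_\fa(f)$.
\end{proof}

\section{Proof of Main Theorem: the uniform gap}

The number $\iota(\fa)$ cannot be bounded in terms of dimension and multiplicity. For instance, in $k[[x,y,z]]/(xy-z^n)$ the element $f=x$ shows that $\iota(\fm)\geq n$. Nevertheless, the difference of the thresholds has a uniform lower bound.

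\begin{thm}\label{thm:uniform}
For every prime $p$ and all integers $d,N\geq1$ there is $\varepsilon>0$ with the following property. Let $R$ be an $F$-finite, $F$-pure, Cohen--Macaulay local ring of characteristic $p$ and dimension $d$ that satisfies $(G_1)$, and let $\fa$ be an $\fm$-primary ideal with $\mult(\fa)=N$. If $\fit(\fa)-\fpt(\fa)<\varepsilon$, then $R$ is Gorenstein.
\end{thm}

We first describe the limit construction used in the proof.

\subsection{Limits of finite free algebras}\label{ss:limits}
Fix a nonprincipal ultrafilter on $\NN$. A statement holds for \emph{almost all} $n$ if it holds on a member of the ultrafilter. Let $k_n$ be algebraically closed fields of characteristic $p$. Their ultraproduct $k$ is again such a field. Put
\[
A_n=k_n[[x_1,\dots,x_d]],\qquad A=k[[x_1,\dots,x_d]],
\]
and write $(x)=(x_1,\dots,x_d)$. For $a_n\in A_n$, define $\ulim a_n\in A$ by taking the class in $k$ of each sequence of coefficients. This is a surjective ring homomorphism $\prod A_n\to A$. Since there are finitely many monomials of degree less than $j$,
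\begin{equation}\label{eq:order}
\ulim a_n\in(x)^j\iff a_n\in(x)^j\text{ for almost all }n .
\end{equation}
Every element $a$ of $A_n$ or of $A$ can be written uniquely as $\sum_\alpha a_\alpha^qx^\alpha$, with $\alpha\in\{0,\dots,q-1\}^d$. The operations $a\mapsto a_\alpha$ commute with $\ulim$. One of them, $\Phi^e(a)=a_{(q-1,\dots,q-1)}$, is the trace map of the power series ring.

Now let $R_n$ be a commutative $A_n$-algebra that is free with basis $b_1=1,b_2,\dots,b_N$. Let $R$ be the free $A$-module with a basis denoted by the same letters. Define a product on $R$ by taking $\ulim$ of the structure constants of the $R_n$. Taking limits of coordinates gives a surjection $\ulim\colon\prod R_n\to R$ that preserves sums and products. Hence $R$ is a commutative $A$-algebra.

A sequence of $p^{-e}$-linear maps $\varphi_n\colon R_n\to R_n$ has a limit $\varphi\colon R\to R$, given by
\[
\varphi\Bigl(\sum a_{\alpha,i}^q\,x^\alpha b_i\Bigr)=\sum a_{\alpha,i}\ulim\varphi_n(x^\alpha b_i).
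\]
It satisfies $\varphi(\ulim r_n)=\ulim\varphi_n(r_n)$. Since $\ulim$ is surjective, $\varphi$ is $p^{-e}$-linear over $R$.

When these rings are local, their canonical modules are $\omega_n=\Hom_{A_n}(R_n,A_n)$ and $\omega=\Hom_A(R,A)$, and in each case the trace is given by
\[
(T^ey)(r)=\Phi^e\bigl(y(r^q)\bigr).
\]
Using the dual bases $b_i^*$, we get a surjection $\ulim\colon\prod\omega_n\to\omega$. It is compatible with the module structures and, by the displayed formula, with $T^e$.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
If the theorem fails, there are pairs $(R_n,\fa_n)$ as in the statement, with no $R_n$ Gorenstein, such that $\fit(\fa_n)-\fpt(\fa_n)\to0$.

\emph{Step 1: reduction to finite free algebras.}
We may assume that each $R_n$ is complete. Write $R_n=L[[X]]/I$, where $L$ is a coefficient field and $X$ is a finite set of variables, and put $R_n'=\overline L[[X]]/I\overline L[[X]]$. The map $R_n\to R'_n$ is flat and local, and its closed fibre is a field. So $R_n'$ is Cohen--Macaulay with canonical module $\omega_{R_n}\otimes R_n'$, and the dimension, type and multiplicity are unchanged. A height one prime of $R'_n$ contracts to a prime of height at most one, so $R'_n$ satisfies $(G_1)$.

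By Fedder's description of $p^{-e}$-linear maps \cite{Fed83}, the class of $c\in L[[X]]$ is sent to $1$ by such a map if and only if $c(I^{[q]}:I)\not\subseteq(X)^{[q]}$. The same holds over $\overline L$. By faithful flatness, $R_n'$ is $F$-pure and $\nu_e(\fa_nR'_n)=\nu_e(\fa_n)$. The top local cohomology of $R_n$ embeds in that of $R'_n$ compatibly with Frobenius, so $\mu_e(\fa_nR'_n)\leq\mu_e(\fa_n)$ by \ref{T2}. Thus passing to $R'_n$ does not increase the difference of the thresholds, which stays nonnegative by Theorem~\ref{thm:local}.

We may therefore assume that $R_n$ has an algebraically closed coefficient field $k_n$. Replacing $\fa_n$ by a minimal reduction, we may also assume that $\fa_n=(x_1,\dots,x_d)R_n$. Then $R_n$ is free of rank $N$ over $A_n=k_n[[x_1,\dots,x_d]]$. The socle of $R_n/\fa_n$ has dimension at least two. So we can choose a basis $b_1=1,b_2,\dots,b_N$ in which $b_2,\dots,b_N$ lie in the maximal ideal and $b_{N-1},b_N$ map into that socle. Let $R$ be the limit algebra of \S\ref{ss:limits}, and put $\fa=(x)R$.

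\emph{Step 2: $R$ is local and Cohen--Macaulay, and is not Gorenstein.}
For $i\geq2$, the elements $b_i^N$, $b_ib_{N-1}$ and $b_ib_N$ of $R_n$ lie in $\fa_n$. By \eqref{eq:order}, the corresponding elements of $R$ lie in $\fa$. Hence $R/\fa$ is local, with maximal ideal spanned by $b_2,\dots,b_N$, and its socle contains $b_{N-1}$ and $b_N$. As $R$ is finite and free over $A$, it is an $F$-finite Cohen--Macaulay local ring of dimension $d$ and type at least two.

\emph{Step 3: $R$ is $F$-pure and $\fit(\fa)\leq\fpt(\fa)$.}
Fix $e$. Since $\nu_e(\fa_n)\leq d(q-1)$, this number takes a single value $\nu$ for almost all $n$. For those $n$ choose $c_n\in\fa_n^\nu$ and $p^{-e}$-linear maps $\varphi_n$ with $\varphi_n(c_n)=1$. The limit map sends $\ulim c_n\in\fa^\nu$ to $1$. So $R$ is $F$-pure, and $\nu_e(\fa)\geq\nu_e(\fa_n)$ for almost all $n$.

Next let $\mu=\mu_e(\fa)$. Choose $y_i\in\fa^\mu\omega$ with $T^e(y_i)=b_i^*$, and write $y_i=\ulim y_{i,n}$ with $y_{i,n}\in\fa_n^\mu\omega_n$. By \eqref{eq:order}, for almost all $n$ we have $T^e(y_{i,n})\equiv b_i^*$ modulo $\fa_n\omega_n$ for every $i$. Nakayama's lemma gives $\mu_e(\fa_n)\geq\mu$ for these $n$.

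By \eqref{eq:difference}, we have $\mu_e(\fa_n)-\nu_e(\fa_n)\leq d+2$ for all large $n$. Combining the three estimates gives $\mu_e(\fa)-\nu_e(\fa)\leq d+2$. As $e$ was arbitrary, $\fit(\fa)\leq\fpt(\fa)$.

\emph{Step 4: $R$ satisfies $(G_1)$.}
Choose $p^{-1}$-linear maps $\varphi_n$ on $R_n$ with $\varphi_n(1)=1$, and let $\varphi$ be their limit. Let $w\in\omega$, and write $w=\ulim w_n$. Changing $w_n$ by an element of $\fa_n^n\omega_n$ does not affect the limit, so by Lemma~\ref{lem:regular}(2) we may take each $w_n$ to be regular. Apply Lemma~\ref{lem:key} to $\varphi_n$ and $w_n$, and pass to the limit. We obtain $f_w\in R$ with $T(f_wrw)=\varphi(r)w$ for all $r\in R$. Lemma~\ref{lem:G1} below now shows that $R$ satisfies $(G_1)$.

By Steps 3 and 4 and Theorem~\ref{thm:local}(1), the Cohen--Macaulay ring $R$ is Gorenstein. This contradicts Step 2.
\end{proof}

Step 4 relied on the following converse to Lemma~\ref{lem:key}.

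\begin{lem}\label{lem:G1}
Let $R$ satisfy $(S_2)$ and contain an infinite field $k$. Let $\varphi\colon R\to R$ be $p^{-1}$-linear with $\varphi(1)=1$. Suppose that for every $w\in\omega$ there is $f_w\in R$ with $T(f_wrw)=\varphi(r)w$ for all $r\in R$. Then $R$ satisfies $(G_1)$.
\end{lem}

\begin{proof}
The ring $R$ is reduced. Extend $\varphi$ to $K$ and $T$ to $\omega\otimes K$. We first claim that
\begin{equation}\label{eq:annihilate}
f_w\,\omega\subseteq Rw\quad\text{for every regular }w\in\omega .
\end{equation}
Write a given element of $\omega$ as $hw$ with $h\in K$. As $K$ is a finite product of fields, $u=h+\lambda$ is a unit of $K$ for all but finitely many $\lambda\in k$. We have $uw\in\omega$, and for all $r\in R$,
\[
T(f_{uw}\,ruw)=u\,\varphi(r)w=T(u^pf_w\,rw).
\]
By \ref{T1}, $f_{uw}u=u^pf_w$. Hence $(h+\lambda)^{p-1}f_w\in R$ for infinitely many $\lambda\in k$. View this expression as a polynomial in $\lambda$ with coefficients in the $k$-vector space $K/R$. It has infinitely many zeros, so all of its coefficients vanish. The coefficient of $\lambda^{p-2}$ is $(p-1)hf_w$. Thus $hf_w\in R$, which proves \eqref{eq:annihilate}.

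Let $P$ have height one, and put $B=R_P$ and $\fn=PB$. If $B$ is normal, it is Gorenstein. Otherwise its normalization $\overline B$ is a proper finite extension, whose conductor $\fc$ is $\fn$-primary. For $c\in\fc$ and $h\in\overline B$ we have $h\varphi(c)=\varphi(h^pc)\in B$, so $\varphi(\fc)\subseteq\fc$. Since $\varphi(b^p)=b$ for $b\in B$, it follows that $\fc$ is radical. So $\fc=\fn$.

Consequently $\fn\omega_P$ is stable under multiplication by $\overline B$, and so is $T(\fn\omega_P)$, because $hT(y)=T(h^py)$. But $\omega_P$ is not stable under $\overline B$, since $\Hom_B(\omega_P,\omega_P)=B$. Therefore $T(\fn\omega_P)\neq\omega_P$. By Lemma~\ref{lem:regular}(2), some regular $w\in\omega$ has image outside $T(\fn\omega_P)$. The equation $w=T(f_ww)$ forces $f_w\notin P$. By \eqref{eq:annihilate} we get $\omega_P=Bw$, so $B$ is Gorenstein.
\end{proof}

\section{Proof of Main Theorem: graded rings}\label{sec:graded}

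Let $S$ be a Noetherian $\NN$-graded ring of dimension $d\geq1$, with $S_0$ an $F$-finite field of characteristic $p$ and with homogeneous maximal ideal $\fm$. Thresholds, multiplicities and the quasi-Gorenstein property refer to $R=S_\fm$. If $S$ is standard graded, we write its Hilbert series as $h(t)/(1-t)^d$, so that $h(1)=\mult(\fm)$.

\begin{thm}\label{thm:graded}
Suppose that $S$ is $F$-pure and satisfies $(S_2)$ and $(G_1)$.
\begin{enumerate}
\item Let $\fa$ be an $\fm$-primary ideal generated by forms of a single degree $m$. Then $\fit(\fa)=-\ainv(S)/m$. If $S$ is quasi-Gorenstein, then $m\fpt(\fa)=-\ainv(S)$. Otherwise
\[
-\ainv(S)-m\fpt(\fa)\geq\frac{m}{\mult(\fa)} .
\]
\item If $S$ is a standard graded Cohen--Macaulay domain, then
\[
\fpt(\fm)\ \leq\ d-\frac{2h'(1)}{h(1)}\ \leq\ -\ainv(S)-\frac{\type(S)-1}{\mult(\fm)} .
\]
\end{enumerate}
\end{thm}

Ideals as in (1) exist for every $S$: take suitable powers of a homogeneous system of parameters. If $S$ has a system of parameters of degree one, it generates a reduction of $\fm$. So the case $m=1$ of (1) contains \cite[Theorem 3.1]{Pan25}.

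\begin{proof}
(1) Let $\omega$ be the graded canonical module of $S$, whose least degree is $\alpha=-\ainv(S)$. The map $T^e$ is surjective. It sends $\omega_j$ to $\omega_{j/q}$ if $q$ divides $j$, and to zero otherwise. Since $T^e(\fa^n\omega)$ is graded, it equals $\omega$ if and only if it does so after localizing at $\fm$.

If $T^e(\fa^n\omega)=\omega$, comparing least degrees gives
\begin{equation}\label{eq:degrees}
nm+\alpha\leq q\alpha .
\end{equation}
In the other direction, $\omega/\fa\omega$ has finite length. By induction on $n$, there is a constant $C$ with $\omega_{\geq nm+C}\subseteq\fa^n\omega$ for all $n\geq0$. If $nm+C\leq q\alpha$, then $T^e(\fa^n\omega)\supseteq T^e(\omega_{\geq q\alpha})=\omega$. Thus $\mu_e(\fa)-q\alpha/m$ is bounded, and $\fit(\fa)=\alpha/m$.

By Theorem~\ref{thm:local}(1), it remains to show that $\iota(\fa)\leq\mult(\fa)$. A minimal prime $Q$ of $S$ is homogeneous, and the completion of $S/Q$ is $D=\prod_j(S/Q)_j$. This is a domain, and the degree of the initial form defines a valuation $v$ on it. In particular the ideals $Q\widehat R$ are the minimal primes of $\widehat R$. As above, there is a constant $C'$ with
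\[
\{v\geq nm+C'\}\subseteq\fa^nD\subseteq\{v\geq nm\}\quad\text{for all }n .
\]
Hence $\ord_{\fa D}=v/m$, and Lemma~\ref{lem:izumi}(3) gives $\iota(\fa D)=\mult(\fa D)\leq\mult(\fa)$.

(2) By the previous paragraph, $\widehat R$ is a domain and $\iota(\fm)=h(1)$. The Hilbert series of $\omega$ is $t^dh(t^{-1})/(1-t)^d$ \cite{Sta78}. So if $w\in\omega$ is nonzero of degree $j$, then $\omega/Sw$ has Hilbert series
\[
\frac{t^dh(t^{-1})-t^jh(t)}{(1-t)^d}.
\]
Its multiplicity in dimension $d-1$ is minus the derivative of the numerator at $t=1$:
\[
\deg_\fm(\omega/Sw)=(j-d)\,h(1)+2h'(1).
\]
Among homogeneous generators of $\omega$, this is least when $j=\alpha$. Theorem~\ref{thm:local}(2) therefore gives
\[
\alpha-\fpt(\fm)\ \geq\ \alpha-d+\frac{2h'(1)}{h(1)}\ \geq\ \frac{\type(S)-1}{h(1)},
\]
which is the assertion.
\end{proof}

\begin{rem}
The second inequality in Theorem~\ref{thm:graded}(2) does not involve Frobenius and is not new. It is the comparison between the multiplicity and the number of generators of $\omega/Sw$ that underlies the theory of almost Gorenstein rings \cite{GTT15}.
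\end{rem}

Our first example shows that the bound is sharp, and so completes the proof of the Main Theorem.

\begin{eg}
Let $n,d\geq2$, and let $k$ be a perfect field of characteristic $p$. Let $S$ be the standard graded ring obtained by adjoining variables $z_1,\dots,z_{d-2}$ to the $n$-th Veronese subring of $k[x,y]$. It is strongly $F$-regular, with $h(t)=1+(n-1)t$, type $n-1$, and $-\ainv(S)=d-1$.

Choose $0\leq i,j\leq q-1$ with $i+j=n\lfloor2(q-1)/n\rfloor$. The monomial $x^iy^j(z_1\cdots z_{d-2})^{q-1}$ is sent to $1$ by a $p^{-e}$-linear map of the polynomial ring, and hence by one of its direct summand $S$. So $\fpt(\fm)\geq d-2+2/n$. This equals the right-hand side of Theorem~\ref{thm:graded}(2), so both inequalities there are equalities. For $n=3$, the bound in Theorem~\ref{thm:graded}(1) is attained as well.
\end{eg}

\begin{eg}\label{eg:hypotheses}
The ring $k[x,y,z]/(xy,xz,yz)$ satisfies $(S_2)$ but not $(G_1)$; compare \cite[Example 5.3]{DN18}. The Stanley--Reisner ring of two disjoint cycles satisfies $(G_1)$ but not $(S_2)$. Both rings are $F$-pure with $\ainv$-invariant zero. Since $0\leq\fpt(\fm)\leq\fit(\fm)\leq-\ainv(S)$ for any $F$-pure graded ring \cite[Lemma 3.3 and Proposition 3.5]{STV17}, both have $\fpt(\fm)=\fit(\fm)$. Neither is quasi-Gorenstein.
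\end{eg}

\begin{eg}\label{eg:local}
One cannot replace $\iota(\fa)$ by $\mult(\fa)$ in Theorem~\ref{thm:local}. Let $k$ be algebraically closed of characteristic $p\geq5$, and let $\eta,\zeta\in k$ be roots of unity of orders $3$ and $8$. Let $G$ be the group generated by
\[
\sigma\colon(u,v)\mapsto(\eta u,\eta^{-1}v),\qquad\tau\colon(u,v)\mapsto(\zeta v,\zeta u),
\]
and put $S=k[u,v]^G$. The group $G$ has order $24$, contains no pseudo-reflections, and is not contained in $\mathrm{SL}_2$. So $S$ is strongly $F$-regular and, by \cite{Wat74}, not Gorenstein.

Since $\tau^2$ is a scalar of order four, the degree of each invariant form is divisible by four. The $\sigma$-invariant quartics are spanned by $u^2v^2$, which $\tau$ negates. So $\fm\subseteq S_{\geq8}$. The form $uv\,du\wedge dv$ is invariant, so $-\ainv(S)\leq4$. The degree count \eqref{eq:degrees} now gives $\fit(\fm)\leq1/2$. On the other hand, $(uv)^4\in\fm$, and $(uv)^{4j}$ is sent to $1$ by a $p^{-e}$-linear map whenever $4j<q$. So $\fpt(\fm)\geq1/4$.

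Finally, consider the invariants $uv(u^6+v^6)$ and $u^4v^4+u^{12}-v^{12}$. The first defines eight lines. The second vanishes at the origin to order $12$ on two of them and to order $8$ on the other six. So they generate an ideal of colength $72$ in $k[[u,v]]$, and $\mult(\fm)\leq72/24=3$. Therefore
\[
0<\fit(\fm)-\fpt(\fm)\leq\frac14<\frac{1}{\mult(\fm)} .
\]
\end{eg}

\end{document}
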